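\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\hu}{\hat u}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{A short proof of axisymmetric type II blowup\\ for the three-dimensional Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hou, Nguyen and Song that the parabolic-elliptic Keller--Segel system in $\R^3$ has type II blowup solutions which concentrate the planar stationary state along a ring. The initial datum is a truncated stationary state, and no corrected profile, spectral analysis of the linearized flow or gluing is needed. A localized free energy keeps the solution near the stationary states, three explicit Gaussian moments give the blowup rate with its sharp constant, and one supersolution controls the tail.
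\end{abstract}

\section{Introduction}

\subsection{Problem Setup}
This paper concerns nonnegative solutions of
\begin{equation}\label{KS}
\pa_t u=\Delta u-\nabla\cdot(u\nabla\Phi_u),\qquad \Phi_u=\frac1{4\pi|x|}*u,\qquad x\in\R^3, \tag{3dKS}
\end{equation}
which describes cells that diffuse and are attracted by a chemical they emit. The flow conserves $\int u\,dx$ and commutes with the scaling $u\mapsto k^2u(kx,k^2t)$. A blowup at time $T$ is of type II when $(T-t)\|u(t)\|_{L^\infty}$ is unbounded. We look for such a blowup along a circle, with a cross-section given by the stationary state of the planar system,
\[
U(y)=\frac{8}{(1+|y|^2)^2},\qquad y\in\R^2,\qquad \int_{\R^2}U=8\pi .
\]

\subsection{Previous Results}
\textbf{The case $\mathbf{d=2}$.} The mass $8\pi$ separates global existence from blowup \cite{BDP}. Radial solutions that concentrate $U$ in finite time were obtained by Herrero and Vel\'azquez \cite{HV} and by Rapha\"el and Schweyer \cite{RS}. Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN1,CGMN2} used a spectral analysis to prove nonradial stability and the law
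\begin{equation}\label{law}
\lambda(t)=\big(2e^{-1-\gamma/2}+o(1)\big)\sqrt{T-t}\;e^{-\sqrt{|\log(T-t)|/2}}
\end{equation}
for the concentration scale, where $\gamma$ is Euler's constant. Buseghin, D\'avila, del Pino and Musso \cite{BDdPM2} gave a construction by inner-outer gluing. Mizoguchi \cite{Mi} showed that \eqref{law} governs every radial blowup; see also \cite{BC2}.

\noindent\textbf{The case $\mathbf{d\ge3}$.} Known mechanisms include self-similar blowup \cite{GS}, collapsing spheres \cite{CGMN3} and, for $d\ge11$, concentration of a stationary state at a point \cite{HQSW}. Blowup on a ring in $\R^3$ was proved by Hou, Nguyen and Song \cite{HNS}, who obtained \eqref{law} up to a bounded factor. They construct matched approximate eigenfunctions, prove coercivity of the linearized operator for a two-scale inner product, and close $L^2$, $H^1$, $H^2$ and $L^\infty$ estimates for the remainder. A second proof \cite{BDdPM3}, which relies on the inner linear theory of \cite{BDdPM2}, allows several rings and gives the constant in \eqref{law}.

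\subsection{Statement of the Result}
Write $r=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$. For a function $f$ defined on a half-plane $H=\{\eta\in\R^2:\eta_1\ge-c\}$, $c\ge0$, set
\[
\|f\|_\Ec=\|f\|_{H^1(H\cap\{|\eta|\le2\})}+\sup_{H\cap\{|\eta|\ge1\}}(1+|\eta|^2)^{3/4}|f(\eta)| .
\]
For $c=0$ this is the norm of \cite{HNS}. We always use the whole domain of $f$, which can only increase the norm.

\begin{theorem}[Type II blowup on a ring]\label{thm}
Let $T>0$. There are $R_0>0$ and a nonnegative, smooth, compactly supported $u_0$ such that the axisymmetric solution of \eqref{KS} with $u(r,z,0)=u_0(r-R_0,z)$ blows up at time $T$ and has the form
\[
u(r,z,t)=\frac1{\lambda^2(t)}\big(U+\tilde u(t)\big)\Big(\frac{r-R(t)}{\lambda(t)},\frac z{\lambda(t)}\Big),
\]
where, as $t\to T$:
\begin{itemize}
\item the scale obeys \eqref{law}, and in particular $\lambda(t)=\sqrt{T-t}\,e^{-\sqrt{|\log(T-t)|/2}+\Oc(1)}$;
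\item the remainder satisfies $\|\tilde u(t)\|_\Ec\to0$;
\item the radius $R(t)$ tends to a limit $R_*>0$.
\end{itemize}
\end{theorem}

\noindent\textbf{Comments on the result.}

\noindent\textit{(i) Scope.} Theorem \ref{thm} contains the main theorem of \cite{HNS}. The sharp constant is known from \cite{BDdPM3}, so the contribution here is the proof. Stability and multiple rings are not discussed.

\noindent\textit{(ii) Where the simplification comes from.} The earlier proofs correct $U$ and then solve or estimate an equation for a very small remainder. We never write such an equation. The law \eqref{law} is read off from moments of the solution itself, and these are so insensitive to the shape of the core that a crude entropy bound on the distance to the stationary states suffices. The only outside tools are textbook facts: local existence by contraction, the spectrum of the Laplacian on $\mathbb S^2$, standard elliptic and parabolic regularity, and the maximum principle.

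\noindent\textit{(iii) Borrowed ideas.} From \cite{HNS} we keep the treatment of curvature as a negligible error at the parabolic scale, the far-field exponent $3/2$, and the scheme of a bootstrap closed by shooting. Two of our three test functions are the adjoints of the outer eigenfunctions in \cite{CGMN1,HNS}. Mass and second moment conditions, as well as outer barriers, appear in \cite{BDdPM2,BDdPM3}. Localized free energies and moments are classical \cite{NSS,SS}, and at critical mass the free energy and localized first moments precede the linearized analysis in \cite{BC1}. The free energy is the deficit in the logarithmic Hardy--Littlewood--Sobolev inequality, whose transfer to the sphere goes back to \cite{Be,CL}. Proposition \ref{prop:F} is a local nonlinear form of the coercivity of its Hessian \cite{RS}; see \cite{CD,Ca} for related spectral gap and stability inequalities. No result of these papers is used in the proof.

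\medskip
\noindent\textbf{Notation and conventions.} From now on, $\nabla$, $\Delta$ and $\int$ refer to the variable $y\in\R^2$ unless another one is indicated. We write
\[
\zeta=|y|,\qquad s=\zeta^2/4,\qquad U_\sigma(y)=\sigma^{-2}U(y/\sigma),\qquad \Psi_h=-\tfrac1{2\pi}\log|\cdot|*h .
\]
A \emph{bubble} is a function $W=U_\sigma(\cdot-\xi)$. For every bubble, $\log W-\Psi_W$ is constant. We fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ for $\zeta\le1$ and to $0$ for $\zeta\ge2$. Like any nonnegative function with bounded second derivatives, it satisfies $|\nabla\chi|^2\lesssim\chi$. Constants in $\lesssim$, $\approx$ and $\Oc(\cdot)$ are universal unless stated otherwise. In Sections \ref{sec:constr} and \ref{sec:exist}, $o(1)$ denotes a quantity bounded by a universal function of the renormalized time $\tau$ that vanishes as $\tau\to\infty$. Such a quantity is uniformly small when the initial time $\tau_0$ is large.

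\subsection{Strategy of the Proof}
\textit{Step 1: Renormalization.} In parabolic variables around the ring, the solution has a core of width $\nu=\lambda/\sqrt{T-t}$, and we prescribe $\nu$ explicitly. We assume an upper bound on the solution by a multiple of $U_\nu$ plus a tail. Under this bound the force field is planar up to $\Oc(\nu^2)$.

\noindent\textit{Step 2: Energy estimate.} We cut off the solution at the parabolic scale and normalize its mass to $8\pi$. Its free energy is then damped at a fixed rate and forced at order $\nu^2|\log\nu|^2$. So at each time the solution is within $\nu|\log\nu|^2$ of some $U_\sigma$.

\noindent\textit{Step 3: Modulation.} Three Gaussian moments satisfy a closed system of differential equations driven by $\sigma$. Integrating it gives $\sigma/\nu\to1$. We never differentiate $\sigma$.

\noindent\textit{Step 4: Closing.} A supersolution made of four powers of $\zeta$ improves the upper bound. One of the moments is unstable, and it is controlled by adjusting the amplitude of the initial datum.

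Section \ref{sec:static} contains the time-independent ingredients, Section \ref{sec:constr} the a priori estimates, and Section \ref{sec:exist} the proof of Theorem \ref{thm}. Elementary estimates are collected in the appendix.

\section{Properties of the outer operator and of the free energy}\label{sec:static}

\subsection{Three Test Functions}
In parabolic variables, diffusion in the field of a point mass $8\pi$ acts on test functions through $\Delta+(\frac y2-\frac{4y}{\zeta^2})\cdot\nabla$. On functions of $s$ this operator is
\[
\Ac f=sf''+(s-1)f'=s^2e^{-s}\big(e^sf'/s\big)' .
\]
Set
\[
f_0=e^{-s},\qquad f_1=(1+s)e^{-s},\qquad f_2=\int_0^s xe^{-x}(\log x+\gamma-1)\,dx .
\]
Since $\Gamma'(2)=1-\gamma$, all three decay exponentially. Each defines a $C^2$ function of $y$, and
\begin{equation}\label{eigen}
\Ac f_0=f_0,\qquad \Ac f_1=0,\qquad \Ac f_2=se^{-s}=f_1-f_0 .
\end{equation}
The difference between the field of $U_\sigma$ and that of the point mass is measured by
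\[
\kappa_\sigma=2+\tfrac12\,y\cdot\nabla\Psi_{U_\sigma}=\frac{2\sigma^2}{\sigma^2+\zeta^2}.
\]
For $0\le k<2$, the substitution $x=\zeta^2/\sigma^2$ gives
\[
\int s^kU_\sigma\kappa_\sigma=16\pi\Big(\frac{\sigma^2}4\Big)^k\int_0^\infty\frac{x^k\,dx}{(1+x)^3}=8\pi\Big(\frac{\sigma^2}4\Big)^k\Gamma(1+k)\Gamma(2-k).
\]
Taking $k=1$, the derivative at $k=1$, and $k=3/2$, we obtain
\begin{equation}\label{beta}
\int sU_\sigma\kappa_\sigma=2\pi\sigma^2,\qquad
\int s\log s\,U_\sigma\kappa_\sigma=2\pi\sigma^2\Big(\log\frac{\sigma^2}4+1\Big),\qquad
\int s^{3/2}U_\sigma\kappa_\sigma=\Oc(\sigma^3).
\end{equation}

\subsection{Coercivity of the Free Energy}
For $v\ge0$ of mass $8\pi$, bounded by a multiple of $U$, let
\[
\Fc(v)=\int v\big(\log v-\tfrac12\Psi_v\big)-\int U\big(\log U-\tfrac12\Psi_U\big).
\]
At this mass $\Fc$ is invariant under translations and mass-preserving dilations, so it vanishes on every bubble $W$. Since $\log W-\Psi_W$ is constant and $\int(v-W)=0$,
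\begin{equation}\label{Frel}
\Fc(v)=\int v\log\frac vW-\frac12\int(v-W)\Psi_{v-W}\le\int v\log\frac vW .
\end{equation}
The inequality holds because $\int(v-W)\Psi_{v-W}=\int|\nabla\Psi_{v-W}|^2$.

\begin{proposition}[Coercivity and dissipation]\label{prop:F}
For every $A_1\ge1$ there is $\delta>0$ such that the following holds, with constants depending only on $A_1$. Let $\nu>0$ and suppose that
\[
0\le v\le A_1U_\nu,\qquad \sqrt v\in C^1_c(\R^2),\qquad \int v=8\pi,\qquad \|v-U_\nu\|_{L^1}\le\delta .
\]
Then $\Psi_v-\log U_\nu$ has oscillation $\Oc(1)$. Moreover, there is a bubble $W=U_\sigma(\cdot-\xi)\approx U_\nu$ with $|\sigma-\nu|+|\xi|\le C\nu\|v-U_\nu\|_{L^1}\le\nu/2$ such that
\begin{equation}\label{coer}
\int\frac{(v-W)^2}{W}\lesssim\Fc(v)\lesssim\int_{\{v>0\}}(\nu^2+\zeta^2)\,v\,|\nabla(\log v-\Psi_v)|^2 .
\end{equation}
\end{proposition}

\begin{proof}
By scaling we may take $\nu=1$.

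\noindent\underline{Choice of $W$.} Let $\omega(y)=(2y,|y|^2-1)/(1+|y|^2)\in\mathbb S^2$. The map
\[
N(v;\xi,\sigma)=\int v(y)\,\omega\Big(\frac{y-\xi}\sigma\Big)dy\in\R^3
\]
is $C^1$ on $L^1\times\R^2\times(0,\infty)$ and vanishes at $(U;0,1)$. By parity, its Jacobian in $(\xi,\sigma)$ at that point is diagonal. The diagonal entries $\int\omega_i\pa_iU$ ($i=1,2$) and $-\int Uy\cdot\nabla\omega_3$ are negative. The implicit function theorem gives a zero of $N(v;\cdot)$ with $|\sigma-1|+|\xi|\lesssim\|v-U\|_{L^1}$. The corresponding bubble satisfies $W/U=1+\Oc(\delta)$.

Identify the plane with the punctured sphere through $\omega((y-\xi)/\sigma)$. Then $dm=W\,dy/8\pi$ is the normalized area measure and $\Delta_{\mathbb S^2}=\frac2W\Delta$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(m)$, and write $v=(1+\eps)W$. The function $\eps$ is bounded, $\|\eps\|^2\lesssim\delta$, and $\eps$ is orthogonal to the spherical harmonics of degrees $0$ and $1$.

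\noindent\underline{The spectral gap.} Let $\psi$ be $\Psi_{v-W}$ minus its $m$-average. It is bounded because $\int(v-W)=0$, so it solves $-\Delta_{\mathbb S^2}\psi=2\eps$ on the whole sphere. The eigenvalues of $-\Delta_{\mathbb S^2}$ in degrees $\ge2$ are at least $6$, and $H^2(\mathbb S^2)\subset L^\infty$. Hence
\[
\|\psi\|\le\tfrac13\|\eps\|,\qquad \langle\eps,\psi\rangle\ge\|\psi\|^2,\qquad \|\psi\|_{L^\infty}\lesssim\|\eps\| .
\]
The last bound gives the claim on the oscillation. Let $V=e^\psi W/Z$ with $Z=\int e^\psi dm$. This is the multiple of $e^{\Psi_v}$ that has mass $8\pi$, and $V\approx U$. By Taylor expansion,
\[
\log Z=\tfrac12\|\psi\|^2+\Oc(\|\eps\|^3),\qquad \frac{v-V}W=\eps-\psi+\Oc(\|\eps\|^2)\quad\text{uniformly}.
\]
Since $\|\eps-\psi\|\ge\frac23\|\eps\|$ and $v+V\lesssim W$, for small $\delta$ we get
\begin{equation}\label{hell}
J:=\int(\sqrt v-\sqrt V)^2\gtrsim\int\frac{(v-V)^2}W\gtrsim\|\eps\|^2 .
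\end{equation}

\noindent\underline{Lower bound.} The inequality $v\log(v/V)\ge2v-2\sqrt{vV}$ yields $\int v\log(v/V)\ge J$. By \eqref{Frel},
\[
\Fc(v)=\int v\log\frac vV+4\pi\langle\eps,\psi\rangle-8\pi\log Z\ge J-C\|\eps\|^3\gtrsim\|\eps\|^2 .
\]

\noindent\underline{Upper bound.} By \eqref{Frel} and \eqref{hell}, $\Fc(v)\le\int v\eps=8\pi\|\eps\|^2\lesssim J$. Put $h=\sqrt{v/V}$, and let $\bar h\in[0,1]$ be its average for the measure $V\,dy/8\pi$. By Lemma \ref{lem:HP},
\[
J=16\pi(1-\bar h)\le16\pi(1-\bar h^2)=2\inf_{c\in\R}\int V(h-c)^2\lesssim\int(1+\zeta^2)V|\nabla h|^2 .
\]
Finally, $4V|\nabla h|^2=v|\nabla(\log v-\Psi_v)|^2$ where $v>0$, and $\nabla h=0$ elsewhere.
\end{proof}

\section{Construction of Blowup Solutions}\label{sec:constr}

\subsection{Renormalization and Initial Data}
We recall the local theory. Let $\Xc$ be the space of continuous functions on $\R^3$ with $(1+|x|)^4u\to0$ at infinity, with the weighted supremum norm. Since $\|\nabla_x\Phi_u\|_{L^\infty}\lesssim\|u\|_{L^1}+\|u\|_{L^\infty}\lesssim\|u\|_\Xc$, a contraction argument on Duhamel's formula gives a unique maximal solution, continuous in time with values in $\Xc$ and depending continuously on the datum. For a nonzero datum $0\le u(0)\in C_c^\infty$, it is smooth with bounded derivatives on compact time intervals, is positive for $t>0$, and keeps its mass and symmetries. It can be continued as long as it stays bounded.

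Let $T=e^{-\tau_0}$, where $\tau_0$ is a large constant that is chosen last. Define
\[
\tau=-\log(T-t),\qquad \mu=e^{-\tau/2},\qquad \nu=2e^{-1-\gamma/2}e^{-\sqrt{\tau/2}},\qquad \lambda=\mu\nu,\qquad L=|\log\nu| .
\]
A dot denotes $d/d\tau$. Note that $L\approx\sqrt\tau$, $\dot\nu/\nu=\Oc(1/L)$ and $\mu\le\nu^{10}$. Given a radius $R$, we use the variable $y=(r-R,z)/\mu$ and the quantities
\[
\hu=\mu^2u,\qquad w=\frac rR\,\hu,\qquad \rho=\chi^2w,\qquad M=\int\rho,\qquad v=\frac{8\pi}M\rho,\qquad \beta=\int y_1\rho .
\]
We extend $w$ by zero to $r<0$, and write $\Phi$ for $\Phi_u$ regarded as a function of $y$.

For $a\in[-10,10]$ we take the initial datum given by
\begin{equation}\label{data}
R(\tau_0)=1,\qquad w(\tau_0)=\frac{8\pi+a\nu^2}{\int e^{-s}\chi U_\nu}\,\chi U_\nu=\big(1+\Oc(\nu^2L)\big)\chi U_\nu .
\end{equation}
It is smooth, compactly supported and even in $z$. At this time $v=c\chi^3U_\nu$ with $c=1+\Oc(\nu^2)$. Using \eqref{Frel} with $W=U_\nu$, we find
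\begin{equation}\label{init}
\hu\le2U_\nu,\qquad \beta=0,\qquad \|v-U_\nu\|_{L^1}\lesssim\nu^2,\qquad \Fc(v)\le C\nu^2\qquad\text{at }\tau=\tau_0 .
\end{equation}

We let the radius follow the local center of mass, by solving the ordinary differential equation
\[
\dot R=\mu\beta .
\]
Its right side is a smooth function of $(\tau,R)$. As long as $R\ge1/2$, conservation of mass gives $|\beta|\le2\int w=\|u\|_{L^1(\R^3)}/(\pi R)\lesssim1$. Hence $R$ exists as long as $u$ does and $t<T$, and
\begin{equation}\label{R}
|\dot R|\lesssim e^{-\tau/2},\qquad \tfrac34\le R\le\tfrac54 .
\end{equation}

In these variables \eqref{KS} becomes
\begin{equation}\label{weq}
\pa_\tau w=\nabla\cdot(\nabla w-wB)-\frac{\mu\beta}Rw,\qquad B=\nabla\Phi+\frac y2+\Big(\frac\mu r-\beta\Big)e_1 .
\end{equation}
Both $w$ and the flux $\nabla w-wB$ vanish on the axis $r=0$. So for every $\varphi(y)\in C^2$ that decays exponentially together with its derivatives,
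\begin{equation}\label{weak}
\frac d{d\tau}\int\varphi w=\int w\,(\Delta\varphi+B\cdot\nabla\varphi)-\frac{\mu\beta}R\int\varphi w .
\end{equation}
The moments that we follow are
\[
X_j=\int f_j(s)\,w-8\pi f_j(0),\qquad j=0,1,2 .
\]
By \eqref{data}, $X_0=a\nu^2$ at $\tau=\tau_0$.

\subsection{Bootstrap Regime}
Let $b_0(\zeta)=\zeta^{-4}+\zeta^{-3/2}$.

\begin{definition}[Bootstrap]\label{def:BS}
The solution is \emph{trapped} on $[\tau_0,\tau_*]$ if it exists on this interval and satisfies there
\begin{align}
\hu&\le2^{11}\nu^2b_0(\nu+\zeta),\tag{B1}\label{B1}\\
\|v-U_\nu\|_{L^1}&\le\delta,\tag{B2}\label{B2}\\
|X_0|&\le10\nu^2 .\tag{B3}\label{B3}
\end{align}
\end{definition}

In the rest of this section the solution is trapped on $[\tau_0,\tau_*]$, and all estimates hold on that interval, uniformly in $a$, $\tau_0$ and $\tau_*$. Since $r/R\le1+\zeta$, \eqref{B1} gives
\begin{equation}\label{basic}
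\hu+w\lesssim U_\nu+\nu^2,\qquad \rho\lesssim U_\nu,\qquad \int\zeta e^{-s/2}w\lesssim\nu,\qquad \int\zeta^2e^{-s/2}w\lesssim\nu^2L .
\end{equation}
Together with \eqref{B3}, this implies
\begin{equation}\label{mass}
M-8\pi=X_0+\int(\chi^2-e^{-s})w=\Oc(\nu^2L).
\end{equation}
In particular $v\le A_1U_\nu$ for a universal $A_1$. \emph{We take $\delta$ to be the constant that Proposition \ref{prop:F} associates with this $A_1$.} By Lemma \ref{lem:field} and \eqref{mass},
\begin{equation}\label{field}
\nabla\Phi=\nabla\Psi_\rho+\Oc(\nu^2),\qquad |\nabla\Psi_\rho|\lesssim\frac1{\nu+\zeta},\qquad
\nabla\Phi=-\frac{4y}{\zeta^2}+\Oc\Big(\frac\nu{\zeta^2}+\nu^2\Big)\ \text{ for }\zeta\ge\nu .
\end{equation}
For the last formula we used $\nu^2L/\zeta\le\nu/\zeta^2+\nu^3L^2$.

We use Gronwall's lemma in the following form. Let $G=\nu^2$ or $G=\nu^2L^2$, so that $\dot G/G=o(1)$. If $\dot h\le-ch+CG$ with $c>0$, and $h\le CG$ at $\tau_0$, then $h\le C'G$ throughout.

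\begin{lemma}[Motion of the ring]\label{lem:center}
We have $|\beta|\lesssim\nu^2$.
\end{lemma}

\begin{proof}
Take $\varphi=y_1\chi^2$ in \eqref{weak}. The functions $\Delta\varphi$ and $\nabla\varphi-\chi^2e_1$ are supported in $1\le\zeta\le2$, where $w\lesssim\nu^2$ and $|B|\lesssim1$. By antisymmetry of the kernel, $\int\rho\nabla\Psi_\rho=0$. Therefore
\[
\dot\beta=\int\rho\,B\cdot e_1+\Oc(\nu^2)=-\big(M-\tfrac12\big)\beta+\Oc(\nu^2).
\]
Since $\beta(\tau_0)=0$, Gronwall's lemma applies to $|\beta|$.
\end{proof}

\subsection{Energy Estimate}

\begin{lemma}[Distance to the stationary states]\label{lem:energy}
For each $\tau$ there is $\sigma=\sigma(\tau)\in[\nu/2,2\nu]$ such that
\begin{equation}\label{close}
\|\rho-U_\sigma\|_{L^1}\lesssim\Big(\int\frac{(\rho-U_\sigma)^2}{U_\nu}\Big)^{1/2}\lesssim\nu L^2 .
\end{equation}
At $\tau=\tau_0$ we have $\sigma/\nu=1+\Oc(\nu^2)$.
\end{lemma}

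\begin{proof}
Let $W=U_\sigma(\cdot-\xi)$ be the bubble given by Proposition \ref{prop:F}. The claim at $\tau_0$ follows from \eqref{init}.

\noindent\underline{Decay of the free energy.} For $\tau>\tau_0$, define $g=\log v-\Psi_v-c(\tau)$ on $\{\chi>0\}$, with $c(\tau)$ chosen so that $\int gv=0$. The $v$-average of $\log(v/U_\nu)$ lies in $[0,\log A_1]$, and $\Psi_v-\log U_\nu$ has bounded oscillation. Hence
\begin{equation}\label{g}
g=\log(v/U_\nu)+\Oc(1).
\end{equation}
Put $E=B-\nabla\Psi_v$. By \eqref{mass}, \eqref{field} and Lemma \ref{lem:center}, $|E|\lesssim\zeta+\nu L$ for $\zeta\le2$, and so $\int\rho|E|^2\lesssim\nu^2L^2$. The flux in \eqref{weq} is
\[
\nabla w-wB=w\big(\nabla g-2\nabla\chi/\chi-E\big).
\]
Since $\int\pa_\tau v=0$, we have $\frac d{d\tau}\Fc(v)=\int g\,\pa_\tau v$. The terms of $\pa_\tau v$ that are scalar multiples of $v$ do not contribute, because $\int gv=0$. Integration by parts and Young's inequality give
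\begin{align*}
\frac M{8\pi}\frac d{d\tau}\Fc(v)&=-\int w\,(\chi\nabla g+2g\nabla\chi)\cdot(\chi\nabla g-2\nabla\chi-\chi E)\\
&\le-\frac12\int\rho|\nabla g|^2+C\int w(1+g^2)|\nabla\chi|^2+C\int\rho|E|^2 .
\end{align*}
On the support of $\nabla\chi$ we have $w\lesssim\nu^2\approx U_\nu$. Since $x\log^2x$ is bounded near $0$, \eqref{g} gives $w(1+g^2)\lesssim\nu^2(1+\log^2\chi)$ there. As $|\nabla\chi|^2\lesssim\chi$, the middle integral is $\Oc(\nu^2)$. The weight in \eqref{coer} is at most $5$ on the support of $v$. We conclude that
\[
\frac d{d\tau}\Fc(v)\le-c\,\Fc(v)+C\nu^2L^2
\]
for a universal $c>0$. By \eqref{init}, Gronwall's lemma and \eqref{coer},
\[
\int\frac{(v-W)^2}W\lesssim\Fc(v)\lesssim\nu^2L^2 .
\]

\noindent\underline{Removal of the translation.} By Lemma \ref{lem:center} and evenness in $z$, $\int yv=\Oc(\nu^2)$. Since $W$ is radial about $\xi$, the Cauchy--Schwarz inequality gives
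\[
\Big|\int yv-8\pi\xi\Big|=\Big|\int_{|y-\xi|\le3}(y-\xi)(v-W)\Big|\lesssim\nu L\Big(\int_{\zeta\le3}\zeta^2U_\sigma\Big)^{1/2}\lesssim\nu^2L^2 .
\]
Thus $|W/U_\sigma-1|\lesssim|\xi|/\nu\lesssim\nu L^2$. Also $|\rho-v|\lesssim\nu^2LU_\nu$ by \eqref{mass}. This proves the second inequality in \eqref{close}. The first is Cauchy--Schwarz.
\end{proof}

\subsection{Modulation Equations}
We express the scale $\sigma$ through
\begin{equation}\label{ell}
\ell=-\log\frac{\sigma^2}4-\gamma-1=1+\sqrt{2\tau}-2\log\frac\sigma\nu,\qquad q=2\pi\sigma^2=c_*e^{-\ell},\qquad c_*=8\pi e^{-1-\gamma}.
\end{equation}
Thus $\ell=2L+\Oc(1)$ and $q\approx\nu^2$. The next lemma holds at each time, and no regularity of $\sigma(\tau)$ is needed.

\begin{lemma}[Moment equations]\label{lem:mom}
We have
\begin{equation}\label{ode}
\dot X_0=X_0+q+\Oc(\nu^{7/3}),\qquad \dot X_1=-q+\Oc(\nu^{7/3}),\qquad \dot X_2=X_1-X_0-q(\ell+1)+\Oc(\nu^{7/3}),
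\end{equation}
and
\begin{equation}\label{sizes}
X_1=q\big(\ell+\Oc(\log L)\big),\qquad X_2=\Oc(\nu^2).
\end{equation}
\end{lemma}

\begin{proof}
\underline{Proof of \eqref{ode}.} Let $f$ be one of the $f_j$, and take $\varphi=f(s)$ in \eqref{weak}. Then $\nabla\varphi=\frac12f'y$ and $\Delta\varphi=sf''+f'$. By \eqref{basic}, \eqref{field}, Lemma \ref{lem:center} and the identity $\mu w/r=\mu\hu/R$, replacing $B$ with $\nabla\Psi_\rho+y/2$ and dropping the last term of \eqref{weak} costs $\Oc(\nu^3)$. With
\[
\kappa=2+\tfrac12\,y\cdot\nabla\Psi_\rho,\qquad Q=f'(s)-f'(0)\chi^2,
\]
we obtain
\begin{equation}\label{mom1}
\frac d{d\tau}\int fw=\int w\,\Ac f+f'(0)\int\rho\kappa+\int Qw\kappa+\Oc(\nu^3).
\end{equation}
Symmetrizing the kernel gives the virial identity $\int\rho\,y\cdot\nabla\Psi_\rho=-M^2/4\pi$. So the mass error enters only quadratically:
\begin{equation}\label{mom2}
\int\rho\kappa=2M-\frac{M^2}{8\pi}=8\pi-\frac{(M-8\pi)^2}{8\pi}=8\pi+\Oc(\nu^3).
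\end{equation}

The function $Q$ decays exponentially. On the whole plane $Q=s(c_1+c_2\log s)+\Oc(s^{3/2})$, where
\[
(c_1,c_2)=(1,0),\quad(-1,0),\quad(\gamma-1,1)\qquad\text{for }j=0,1,2\text{ respectively}.
\]
In particular $\int|Q|w\lesssim\nu^2L^2$ and $\|Q\kappa_\sigma\|_{L^\infty}\lesssim\nu^2L$. Lemma \ref{lem:field}(iii), applied to $\rho-U_\sigma$, and \eqref{close} give $\|\kappa-\kappa_\sigma\|_{L^\infty}\lesssim\nu^{1/2}L$. Hence
\begin{align*}
\int Q(w\kappa-U_\sigma\kappa_\sigma)&=\int Qw(\kappa-\kappa_\sigma)+\int Q\kappa_\sigma(\rho-U_\sigma)+\int Q\kappa_\sigma(1-\chi^2)w\\
&=\Oc\big(\nu^{5/2}L^3+\nu^3L^3+\nu^4\big).
\end{align*}
By \eqref{beta} and \eqref{ell}, it follows that
\[
\int Qw\kappa=q\big(c_1-c_2(\ell+\gamma)\big)+\Oc(\nu^{7/3}).
\]
Insert this and \eqref{mom2} into \eqref{mom1}. Using \eqref{eigen}, $f_0'(0)=-1$ and $f_1'(0)=f_2'(0)=0$, we get \eqref{ode}.

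\noindent\underline{Proof of \eqref{sizes}.} The bound on $X_2$ follows from \eqref{basic} and $|f_2|\lesssim\zeta^3e^{-s/2}$. Next, $X_1-X_0=\int se^{-s}w$. By \eqref{basic}, the region $\zeta\ge L^{-2}$ contributes $\Oc(\nu^2\log L)$. In the region $\zeta\le L^{-2}$ we have $w=\rho$, and replacing $e^{-s}$ with $1$ costs $\Oc(\nu^2)$. By \eqref{close}, replacing $\rho$ with $U_\sigma$ there costs at most $C\nu L^2(\int_{\zeta\le L^{-2}}\zeta^4U_\nu)^{1/2}\lesssim\nu^2$. Finally,
\[
\int_{\zeta\le L^{-2}}sU_\sigma=q\int_0^{L^{-4}\sigma^{-2}}\frac{x\,dx}{(1+x)^2}=q\big(\ell+\Oc(\log L)\big),
\]
and $X_0=\Oc(\nu^2)$ by \eqref{B3}.
\end{proof}

\begin{lemma}[Blowup law]\label{lem:law}
We have $\sigma/\nu=1+\Oc(\tau^{-1/2}\log^2\tau)$. Consequently
\begin{equation}\label{L1}
\|\rho-U_\nu\|_{L^1}+\|v-U_\nu\|_{L^1}=o(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sizes}, $X_1=c_*\ell e^{-\ell}(1+\Oc(\log L/L))$ is positive and small. So the relation $X_1=c_*pe^{-p}$ defines a $C^1$ function $p>1$ of $\tau$, and
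\begin{equation}\label{p}
p=\ell+\Oc(\log L/L).
\end{equation}
Let $Y=X_0+X_2=\Oc(\nu^2)$. By \eqref{ode} and \eqref{p},
\[
\dot Y=X_1-q\ell+\Oc(\nu^{7/3})=X_1+p\dot X_1+\Oc(\nu^2\log L/L).
\]
Now $X_1\approx\nu^2L$, both $Y/X_1$ and $\dot X_1/X_1$ are $\Oc(1/L)$, and $p\dot X_1/X_1=-(p-1)\dot p$. Dividing by $X_1$, we find
\[
\frac d{d\tau}\Big(\frac{(p-1)^2}2-\tau+\frac Y{X_1}\Big)=\Oc\Big(\frac{\log L}{L^2}\Big)=\Oc\Big(\frac{\log\tau}\tau\Big).
\]
At $\tau_0$ the quantity in parentheses is $\Oc(\log\tau_0)$, by Lemma \ref{lem:energy}, \eqref{ell} and \eqref{p}. Integration gives $(p-1)^2=2\tau+\Oc(\log^2\tau)$. Hence $\ell=1+\sqrt{2\tau}+\Oc(\tau^{-1/2}\log^2\tau)$, which by \eqref{ell} is the first claim. The second follows from \eqref{close} and \eqref{mass}.
\end{proof}

\subsection{Pointwise Estimates}

\subsubsection{Inner Estimate}
The remainder in Theorem \ref{thm} is $\tilde u(\eta)=\nu^2\hu(\nu\eta)-U(\eta)$.

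\begin{lemma}[Convergence in the core]\label{lem:inner}
For each fixed $K\ge1$ we have $\|\tilde u\|_{C^1(|\eta|\le2K)}=o(1)$, at a rate that depends only on $K$.
\end{lemma}

\begin{proof}
Fix a time $t_1$, and let $\lambda_1=\lambda(t_1)$ and $S_1=\min(1,t_1/\lambda_1^2)$. The function $u_1(x,S)=\lambda_1^2u(\lambda_1x,t_1+\lambda_1^2S)$ solves
\[
\pa_Su_1-\Delta_xu_1+\nabla_x\Phi_{u_1}\cdot\nabla_xu_1=u_1^2\qquad\text{on }\R^3\times[-S_1,0].
\]
On this interval $\tau$ varies by $\Oc(\nu^2)$, so $\lambda\approx\lambda_1$. By \eqref{B1} and \eqref{field}, $u_1$ and $\nabla_x\Phi_{u_1}$ are $\Oc(1)$. If $S_1<1$, then $u_1(\cdot,-S_1)$ is the rescaled datum \eqref{data}, which is $\Oc(1)$ in $C^2$. The local $W^{2,1}_p$ estimates for the heat equation with bounded drift and source, and the parabolic Sobolev embedding \cite[Chapters II and IV]{LSU}, give $\|u_1(\cdot,0)\|_{C^{1,1/2}(\R^3)}\lesssim1$ in both cases.

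So $\tilde u$ is bounded in $C^{1,1/2}$. On $|\eta|\le2K$ it is $o(1)$ in $L^1$, by \eqref{L1} and because $\hu=(1+\Oc(\mu))\rho$ for $\zeta\le1$. The claim follows by interpolation.
\end{proof}

\subsubsection{Far Field Estimate}

\begin{lemma}[Improved upper bound]\label{lem:barrier}
We have $\hu\le2^{10}\nu^2b_0(\nu+\zeta)$.
\end{lemma}

\begin{proof}
The solution satisfies $\Pc u=0$, where $\Pc=\pa_t-\Delta_x+\nabla_x\Phi_u\cdot\nabla_x-u$. For a constant $K\ge1$ to be chosen, let
\[
b(\zeta,\tau)=\zeta^{-4}-K\nu\zeta^{-5}+\zeta^{-2}+\zeta^{-3/2},\qquad \zeta\ge2K\nu .
\]
In this range $\frac12b_0\le b\le2b_0$ and $|\zeta\pa_\zeta b|+|\nu\pa_\nu b|\lesssim b_0$, uniformly in $K$. To avoid a corner on the axis, fix a smooth function $0\le\theta(r)\le r$ that vanishes near $0$ and equals $r$ for $r\ge1/4$. Put
\[
D=|(\theta(r)-R,z)|,\qquad \bar u=\mu^{-2}\nu^2\,b(D/\mu,\tau).
\]
Then $D/\mu\ge\zeta$, with equality for $r\ge1/4$. We claim that $\Pc\bar u\ge0$ for $\zeta\ge2K\nu$.

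\noindent\underline{The region $r\ge1/4$.} Here
\[
\frac{\mu^4}{\nu^2}\Pc\bar u=\Big(-\pa_\zeta^2-\frac5\zeta\pa_\zeta+\frac\zeta2\pa_\zeta+1\Big)b
+\frac{\pa_\tau(\nu^2b)}{\nu^2}+\Big(\nabla\Phi+\frac{4y}{\zeta^2}-\Big(\frac\mu r+\beta\Big)e_1\Big)\cdot\nabla b-\hu b .
\]
The first operator maps $\zeta^{-k}$ to $k(4-k)\zeta^{-k-2}+(1-\frac k2)\zeta^{-k}$. So the first term equals
\[
K\nu\big(5\zeta^{-7}+\tfrac32\zeta^{-5}\big)+3\zeta^{-4}+\tfrac{15}4\zeta^{-7/2}+\tfrac14\zeta^{-3/2}\ \ge\ 5K\nu\zeta^{-7}+\tfrac14b_0 .
\]
By \eqref{B1}, \eqref{field} and Lemma \ref{lem:center}, the remaining terms are bounded in absolute value by
\[
Cb_0\big(L^{-1}+\nu\zeta^{-3}+\nu^2\zeta^{-1}+\nu^2b_0\big)\le C'\big(L^{-1}b_0+\nu\zeta^{-7}\big),
\]
as one sees by treating $\nu\le\zeta\le1$ and $\zeta\ge1$ separately. The constant $C'$ does not depend on $K$. We fix $K=\max(1,C')$, and the claim holds for large $\tau_0$.

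\noindent\underline{The region $r\le1/4$.} Here $D\ge1/2$ is a smooth function of $x$ with bounded first and second derivatives, and
\[
\bar u=\nu^2e^{\tau/4}D^{-3/2}\big(1+(\mu/D)^{1/2}+(\mu/D)^{5/2}-K\nu(\mu/D)^{7/2}\big).
\]
Hence $\mu^2\pa_t\bar u=(\frac14+o(1))\bar u$ and $|\nabla_x\bar u|+|\Delta_x\bar u|\lesssim\bar u$. Moreover $\mu^2|\nabla_x\Phi_u|+\mu^2u=o(1)$ by \eqref{field} and \eqref{B1}. So $\mu^2\Pc\bar u=(\frac14+o(1))\bar u>0$.

\noindent\underline{Comparison.} By Lemma \ref{lem:inner}, $\hu\le2U_\nu$ for $\zeta\le2K\nu$ if $\tau_0$ is large. At $\tau_0$ this bound holds everywhere, and $\hu$ is supported in $\zeta\le2$. Since $2U_\nu\le16\nu^2\zeta^{-4}\le32\nu^2b$, we have $u\le32\bar u$ on the parabolic boundary of $\{\zeta>2K\nu\}$. On the compact time interval considered, the coefficients of $\Pc$ are bounded and $u\to0$ uniformly as $|x|\to\infty$. The maximum principle gives $u\le32\bar u$. Thus
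\[
\hu\le64\nu^2b_0(\zeta)\le2^{10}\nu^2b_0(\nu+\zeta)\qquad\text{for }\zeta\ge2K\nu .
\]
For $\zeta\le2K\nu$ we have $\hu\le2U_\nu\le64\nu^2(\nu+\zeta)^{-4}$.
\end{proof}

\section{Existence of Blowup Solutions}\label{sec:exist}

\begin{proposition}\label{prop:main}
If $\tau_0$ is large enough, there is $a\in[-10,10]$ such that the solution with datum \eqref{data} is trapped on $[\tau_0,\tau_*]$ for every $\tau_*<\infty$.
\end{proposition}

\begin{proof}
By \eqref{init}, each of these solutions is trapped at $\tau_0$. Let $\tau_*(a)$ be the supremum of the times up to which it is trapped, and suppose that $\tau_*(a)<\infty$ for all $a$. By \eqref{B1} the solution extends beyond $\tau_*(a)$. The three quantities
\[
\sup_y\frac{\hu}{\nu^2b_0(\nu+\zeta)},\qquad \|v-U_\nu\|_{L^1},\qquad h=\frac{X_0}{\nu^2}
\]
are continuous in $(a,\tau)$, by continuous dependence in $\Xc$. In particular the solution is trapped on $[\tau_0,\tau_*(a)]$. Lemma \ref{lem:barrier} and \eqref{L1} show that \eqref{B1} and \eqref{B2} are strict there. Therefore $h(\tau_*(a))=\pm10$, and the sign splits $[-10,10]$ into two disjoint sets $I_\pm$.

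By \eqref{ode} and Lemma \ref{lem:law}, a trapped solution satisfies
\[
\dot h=h+2\pi+o(1).
\]
So $\pm\dot h>0$ when $h=\pm10$, and $\tau_*(a)$ is the first time at which $|h|=10$. Since $h(\tau_0)=a$, we get $\pm10\in I_\pm$. If $a\in I_+$, there is $\tau_1>\tau_*(a)$ with $h(\tau_1)>10$ and $h>-10$ on $[\tau_0,\tau_1]$. These two conditions persist for nearby parameters and force them into $I_+$. So $I_+$ is relatively open, and likewise $I_-$. This contradicts the connectedness of $[-10,10]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take the solution of Proposition \ref{prop:main}, with $T=e^{-\tau_0}$ and $R_0=1$. The scale $\lambda=\mu\nu$ satisfies \eqref{law} by definition. By \eqref{R}, $R$ converges to some $R_*\ge3/4$.

For every $K\ge1$, Lemma \ref{lem:inner} shows that $\tilde u\to0$ in $C^1(|\eta|\le2K)$, while \eqref{B1} gives
\[
\sup_{|\eta|\ge2K}(1+|\eta|^2)^{3/4}|\tilde u(\eta)|\lesssim K^{-5/2}+\nu^{5/2}.
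\]
Letting $t\to T$ and then $K\to\infty$, we obtain $\|\tilde u(t)\|_\Ec\to0$. Moreover $(T-t)\,u(R(t),0,t)=(8+o(1))\nu^{-2}\to\infty$, so the solution blows up at $T$ and the blowup is of type II.

For an arbitrary $T'>0$, let $k=\sqrt{T/T'}$ and consider $k^2u(kx,k^2t)$. It blows up at $T'$, with radius $R(k^2t)/k$, scale $\lambda(k^2t)/k$ and remainder $\tilde u(k^2t)$. The law \eqref{law} is preserved, because $\sqrt{|\log(k^2(T'-t))|}-\sqrt{|\log(T'-t)|}\to0$.
\end{proof}

\appendix
\section{Appendix: Estimates and inequalities}

\subsection*{Estimates of the Poisson Fields}

\begin{lemma}\label{lem:field}
Assume \eqref{R} and \eqref{B1}, with $\tau$ large. Then:
\begin{itemize}
\item[(i)] $\nabla\Phi=\nabla\Psi_\rho+\Oc(\nu^2)$ on the whole half-plane $r\ge0$.
\item[(ii)] $|\nabla\Psi_\rho|\lesssim1/\nu$, and $\nabla\Psi_\rho=-\frac M{2\pi}\frac y{\zeta^2}+\Oc(\nu\zeta^{-2})$ for $\zeta\ge\nu$.
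\item[(iii)] Any function $h$ on $\R^2$ with $|h|\lesssim\zeta^{-2}$ and $\|h\|_{L^1}\le1/4$ satisfies $\zeta|\nabla\Psi_h|\lesssim\|h\|_{L^1}^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
\underline{(i), the part $(1-\chi^2)u$.} Dilate $\R^3$ by the factor $1/\mu$. Then $\zeta$ is the distance to a circle, and the source $(1-\chi^2)\hu$ is $\Oc(\nu^2(1+\zeta)^{-3/2})$. A ball of radius $2l$ meets the circle in an arc of length $\Oc(l)$. So for $1\le k\le l$, the part of a ball of radius $l$ where $\zeta\le k$ has volume $\Oc(lk^2)$. Summing over dyadic $k$, we see that the integral of $(1+\zeta)^{-3/2}$ over any ball of radius $l\ge1$ is $\Oc(l^{3/2})$. The field kernel is $\Oc(|x-x'|^{-2})$. Summing over dyadic shells around $x$, we bound the field by $C\nu^2\sum_{j\ge0}2^{-j/2}$.

\noindent\underline{(i), the part $\chi^2u$.} In the original variables, this source is a superposition of circles
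\[
c(l)=\big(r'\cos(l/r'),\,r'\sin(l/r'),\,z'\big),\qquad |l|\le\pi r',\qquad \tfrac12\le r'\le2 .
\]
Let $x=(r,0,z)$ and $d=|(r-r',z-z')|$. With unit density, the tangent line $c_0(l)=(r',l,z')$ creates at $x$ exactly the planar field $-(r-r',z-z')/(2\pi d^2)$. If $d\ge1/4$, the fields of the circle and of the line are both $\Oc(1)$. If $d\le1/4$, then $|x-c(l)|^2=d^2+4rr'\sin^2(l/2r')$ shows that $|x-c|\approx|x-c_0|\approx d+|l|$, while $|c-c_0|\lesssim l^2$. The two fields then differ by at most
\[
C+C\int_0^{2\pi}\frac{l^2\,dl}{(d+l)^3}\lesssim|\log d| .
\]
In both cases the difference is $\Oc(1+d^{-1/2})$. In the variable $y$, the field of $\chi^2u$ is therefore
\[
\int\Big(-\frac1{2\pi}\frac{y-y'}{|y-y'|^2}+\Oc\big(\mu+\mu^{1/2}|y-y'|^{-1/2}\big)\Big)(\chi^2\hu)(y')\,dy' .
\]
Since $\chi^2\hu=(1+\Oc(\mu))\rho$ is $\Oc(\nu^{-2})$ and is supported in $|y'|\le2$, this equals $\nabla\Psi_\rho+\Oc(\mu^{1/2}\nu^{-2})$. As $\mu\le\nu^{10}$, (i) follows.

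\noindent\underline{(ii).} Recall that $\rho\lesssim U_\nu$. The first bound follows by splitting the convolution at $|y-y'|=\nu$. For the second, the identity $\big|\frac{y-y'}{|y-y'|^2}-\frac y{|y|^2}\big|=\frac{|y'|}{|y||y-y'|}$ gives
\[
\Big|\nabla\Psi_\rho(y)+\frac M{2\pi}\frac y{\zeta^2}\Big|\le\frac1{2\pi\zeta}\int\frac{|y'|\rho(y')}{|y-y'|}\,dy' .
\]
The region $|y-y'|\ge\zeta/2$ contributes $\Oc(\nu/\zeta)$ to the integral. In its complement $|y'|\rho\lesssim\nu^2\zeta^{-3}$, and the contribution is $\Oc(\nu^2/\zeta^2)$.

\noindent\underline{(iii).} For $0<\epsilon\le1/2$, splitting at $|y-y'|=\epsilon\zeta$ gives $\zeta|\nabla\Psi_h(y)|\lesssim\epsilon+\|h\|_{L^1}/\epsilon$. Take $\epsilon=\|h\|_{L^1}^{1/2}$.
\end{proof}

\subsection*{Inequalities}
The following Hardy--Poincar\'e inequality is well known (see \cite{BBDGV}). We include its short proof.

\begin{lemma}\label{lem:HP}
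For $h\in C^1_c(\R^2)$ we have $\ \inf_{c\in\R}\int U(h-c)^2\lesssim\int(1+\zeta^2)U|\nabla h|^2$.
\end{lemma}

\begin{proof}
Let $\vartheta=(1+\zeta^2)^{-1}$, so that $U=8\vartheta^2$ and $\nabla\cdot(y\vartheta^2)=4\vartheta^3-2\vartheta^2$. Let $c$ be the mean of $h$ on $\{\zeta\le3\}$, and put $h_1=h-c$. Integrating by parts,
\[
\int h_1^2(2\vartheta^2-4\vartheta^3)=2\int\vartheta^2h_1\,y\cdot\nabla h\le\int\vartheta^2h_1^2+\int\vartheta|\nabla h|^2 .
\]
Since $4\vartheta\le\frac12$ for $\zeta\ge3$, this gives $\frac12\int\vartheta^2h_1^2\le4\int_{\zeta\le3}h_1^2+\int\vartheta|\nabla h|^2$. Poincar\'e's inequality on the disc completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \emph{Ann. of Math.} 138 (1993).
\bibitem{BBDGV} A. Blanchet, M. Bonforte, J. Dolbeault, G. Grillo and J. L. V\'azquez, Hardy--Poincar\'e inequalities and applications to nonlinear diffusions, \emph{C. R. Math. Acad. Sci. Paris} 344 (2007).
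\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame, Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions, \emph{Electron. J. Differential Equations} (2006), No. 44.
\bibitem{BC1} F. Buseghin and C. Collot, Determination of the long-time dynamics for the 2D Keller--Segel equation at critical mass, arXiv:2606.20866.
\bibitem{BC2} F. Buseghin and C. Collot, Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller--Segel system, arXiv:2606.20870.
\bibitem{BDdPM2} F. Buseghin, J. D\'avila, M. del Pino and M. Musso, Existence of finite time blow-up in Keller--Segel system, arXiv:2312.01475.
\bibitem{BDdPM3} F. Buseghin, J. D\'avila, M. del Pino and M. Musso, Finite-time blow-up for the three dimensional axially symmetric Keller--Segel system, \emph{J. Funct. Anal.} 290 (2026), 111443.
\bibitem{CD} J. Campos and J. Dolbeault, A functional framework for the Keller--Segel system: logarithmic Hardy--Littlewood--Sobolev and related spectral gap inequalities, arXiv:1206.2000.
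\bibitem{Ca} E. A. Carlen, Stability for the logarithmic Hardy--Littlewood--Sobolev inequality with application to the Keller--Segel system, arXiv:2312.00614.
\bibitem{CL} E. A. Carlen and M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, \emph{Geom. Funct. Anal.} 2 (1992).
\bibitem{CGMN1} C. Collot, T.-E. Ghoul, N. Masmoudi and V. T. Nguyen, Spectral analysis for singularity formation of the two dimensional Keller--Segel system, \emph{Ann. PDE} 8 (2022).
\bibitem{CGMN2} C. Collot, T.-E. Ghoul, N. Masmoudi and V. T. Nguyen, Refined description and stability for singular solutions of the 2D Keller--Segel system, \emph{Comm. Pure Appl. Math.} 75 (2022).
\bibitem{CGMN3} C. Collot, T.-E. Ghoul, N. Masmoudi and V. T. Nguyen, Collapsing-ring blowup solutions for the Keller--Segel system in three dimensions and higher, arXiv:2112.15518.
\bibitem{GS} I. Glogi\'c and B. Sch\"orkhuber, Stable singularity formation for the Keller--Segel system in three dimensions, \emph{Arch. Ration. Mech. Anal.} 248 (2024).
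\bibitem{HV} M. A. Herrero and J. J. L. Vel\'azquez, Singularity patterns in a chemotaxis model, \emph{Math. Ann.} 306 (1996).
\bibitem{HNS} T. Y. Hou, V. T. Nguyen and P. Song, Axisymmetric type II blowup solutions to the three-dimensional Keller--Segel system, arXiv:2502.19775.
\bibitem{HQSW} T. Y. Hou, X. Qin, P. Song and Z. Wang, On the stability of type II blowup for the Keller--Segel system in high dimensions, arXiv:2609.16467.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{Mi} N. Mizoguchi, Refined asymptotic behavior of blowup solutions to a simplified chemotaxis system, \emph{Comm. Pure Appl. Math.} 75 (2022).
\bibitem{NSS} T. Nagai, T. Senba and T. Suzuki, Chemotactic collapse in a parabolic system of mathematical biology, \emph{Hiroshima Math. J.} 30 (2000).
\bibitem{RS} P. Rapha\"el and R. Schweyer, On the stability of critical chemotactic aggregation, \emph{Math. Ann.} 359 (2014).
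\bibitem{SS} T. Senba and T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, \emph{Adv. Differential Equations} 6 (2001).
\end{thebibliography}

\end{document}
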